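# Mesoscopic fluctuations of β-ensembles at all intermediate temperatures, for general potentials and rough test functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dworaczek Guera, Lambert and Peilen proved a transition from random-matrix to Poisson fluctuations for mesoscopic linear statistics of β-ensembles. They assume $N^{-1+c}\ll\beta\ll(\log N)^{-1-c}$, an analytic one-cut potential and smooth test functions. We prove the transition for all $1/N\ll\beta\le2$. Apart from continuity and confinement, our assumptions on the potential are local, and we allow every compactly supported test function with finite limiting variance. When $\beta\to0$ we obtain variance asymptotics and a central limit theorem for arbitrary $N$-dependent test functions. The main new tool is a local law that holds for every weight when $\beta\le 2$.

## 1. Introduction

Let $(\lambda_1,\dots,\lambda_N)\in\mathbb R^N$ have density proportional to
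$$\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_i e^{-\alpha V(\lambda_i)/2},\qquad \beta=\beta_N,\quad \alpha=N\beta .$$
Let $p$ be the law (or density) of $\lambda_1$, and let $\mu_{\rm eq}$ minimise $\int V d\mu-\iint\log|x-y|\,d\mu\, d\mu$. Write
$$X(f)=\sum_i f(\lambda_i),\qquad \bar X(f)=X(f)-\mathbb EX(f),\qquad f_\eta=f((\cdot-E)/\eta).$$
We use $\hat f(\xi)=\int e^{-i\xi x}f(x)\,dx$, moment norms $\|\cdot\|_q$, and Wasserstein distances $\mathbf W_q$.

### Previous results

The best result at intermediate temperature is [DLP, Theorem 1.3]. It assumes:

- $N^{-1+c}\ll\beta\ll(\log N)^{-1-c}$ for some $c>0$;
- $V$ is analytic near the support, one-cut regular and off-critical;
- $f\in C^5_c$ if $\alpha\eta\to\infty$, and $f\in C^3_c$ otherwise.

It gives the three limits of Corollary 3 below, with rates in $\mathbf W_q$. The centring is a truncated expansion of the mean in powers of $1/\alpha$.

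For fixed $\beta$, mesoscopic CLTs for smooth $f$ are due to Bekerman–Lodhia [BL] and Peilen [Pe]; the latter covers all mesoscopic scales and noncritical multi-cut potentials. The optimal local law for analytic one-cut potentials is in [BMP].

Johansson [Jo] conjectured that finiteness of the limiting variance should suffice for a CLT. For fixed $\beta$, Zhang [Zh] reached $H^{1/2+\varepsilon}$ in the bulk of the Gaussian ensemble. Gorbunov [Go] reached $H^{1/2}$ for the circular ensemble and the sine-β process with $\beta\le2$. For fixed $\alpha$, a variance interpolating between $L^2$ and $H^{1/2}$ appears in Hardy–Lambert [HL].

### New results

**Hypothesis (H).** We have $0<\beta\le2$ and $\alpha\to\infty$. The potential $V$ is continuous, and $V(x)/\log|x|\to\infty$ as $|x|\to\infty$. Near the point $E$, $V$ is $C^3$ and $\mu_{\rm eq}$ has a continuous density, whose value at $E$ is $\varrho>0$.

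Thus $\alpha$ may diverge arbitrarily slowly. Nothing is assumed about the number of cuts, the edges or criticality. Put
$$a=\pi\varrho\alpha,\qquad Q_N(f)=\frac{N\varrho}{2\pi}\int\frac{|\xi|}{|\xi|+a}\,|\hat f(\xi)|^2\,d\xi .$$
Test functions are real.

**Theorem 1.** Assume (H).

(a) There are $\eta_0,C>0$ such that $\operatorname{Var}X(f)\le CQ_N(f)$ for all large $N$ and all $f\in L^2$ supported in $[E-\eta_0,E+\eta_0]$.

(b) Suppose $\beta\to0$. Let $f_N\in L^2$ be any nonzero functions supported in $[E-\eta_N,E+\eta_N]$, where $\eta_N\to0$. Then
$$\operatorname{Var}X(f_N)/Q_N(f_N)\to1 .$$
If also $\|f_N\|_\infty^2=o(Q_N(f_N))$, then $\bar X(f_N)/\sqrt{Q_N(f_N)}\to\mathcal N(0,1)$ in law.

For example, let $\beta\to0$ and $1/N\ll\eta\ll1$. The number of particles in $[E,E+\eta]$ is then asymptotically normal, with variance asymptotic to
$$\frac{2N\eta\varrho}{\pi}\int_0^\infty\frac{1-\cos t}{t(t+a\eta)}\,dt .$$
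This is $\sim N\eta\varrho$ if $\alpha\eta\to0$, and $\sim\frac{2}{\pi^2\beta}\log(\alpha\eta)$ if $\alpha\eta\to\infty$.

For smooth functions, one rate covers all regimes. Set
$$\epsilon(y)=\big(Ny(1+\alpha y)\big)^{-1/2}.$$

**Theorem 2.** Assume (H). There is a sequence $\kappa_N\to0$ such that, for nonzero $f\in C_c^3(-1,1)$, $q\ge1$, large $N$ and $1/N\le\eta\le\eta_0$,
$$\mathbf W_q\Big(\bar X(f_\eta)/\sqrt{Q_N(f_\eta)},\ \mathcal N(0,1)\Big)\le C_{f,q}\big(\epsilon(\eta)+\eta+\kappa_N\big).$$
Under the assumptions of [DLP], $\kappa_N=O(1/\alpha)$.

**Corollary 3.** Assume (H) and $1/N\ll\eta\ll1$. Let $f\in L^2$ have compact support. The following limits hold in $\mathbf W_2$.

1. If $\alpha\eta\to\infty$ and $f\in H^{1/2}$, then $\sqrt\beta\,\bar X(f_\eta)\to\mathcal N\big(0,\frac1{2\pi^2}\int|\xi||\hat f|^2\big)$.
2. If $\alpha\eta\to0$, then $\bar X(f_\eta)/\sqrt{N\eta\varrho}\to\mathcal N(0,\|f\|_{L^2}^2)$.
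3. If $\alpha\eta\varrho\to1/\tau\in(0,\infty)$, then $\bar X(f_\eta)/\sqrt{N\eta\varrho}\to\mathcal N\big(0,\frac\tau{2\pi}\int\frac{|\xi||\hat f|^2}{\pi+\tau|\xi|}\big)$.

The regularity assumed in each case is exactly what makes the limiting variance finite.

The key estimate needs no potential at all. A *weight* is a finite positive measure $w$ on $\mathbb C$ with infinite support and all moments finite. Its *ensemble* is the law proportional to $\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_i w(d\lambda_i)$. Throughout, $z=x+iy$ and
$$r_z(\lambda)=(\lambda-z)^{-1},\qquad m(z)=p(r_z),\qquad S(z)=\bar X(r_z).$$

**Theorem 4.** There is an absolute constant $C$ such that for every weight on $\mathbb R$ and all $N\geq 2$, $0<\beta\le2$, $q\ge1$ and $y>0$,
$$\|S(z)\|_q\le C\min\Big\{\frac1y\sqrt{\frac q\beta},\ \sqrt{\frac{qN\operatorname{Im}m(z)}y}+\frac qy\Big\}.$$

We centre by the mean. Under the hypotheses of [DLP], their theorem with $q=1$ shows that their centring and ours are interchangeable. They also expect that the thermal equilibrium measure can be used for centring [DLP, §1.3]. We confirm this for $\beta\ll(\log N)^{-4}$. Let $\mu$ be the thermal equilibrium density, with $N-1$ in place of $N$ in the interaction. It is the probability density with finite logarithmic moment that solves
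$$\log\mu(x)=-\tfrac\alpha2V(x)+\beta(N-1)\int\log|x-t|\,\mu(t)\,dt+\text{const}.$$

**Theorem 5.** Assume (H), and that $V$ is Hölder continuous near $\operatorname{supp}\mu_{\rm eq}$. Then $\sup_{\mathbb R}|\log(p/\mu)|\le C\beta\log^2N$. If $\beta\log^4N\to0$, one may centre by $N\mu(f_\eta)$ in cases 2 and 3 of Corollary 3, and in case 1 when $f\in C_c^2$.

Our method does not treat $\beta>2$, and we prove no CLT at the edge.

### Method and credit

Section 2 adapts known arguments about log-concave (Lorentzian) polynomials and high-dimensional expanders [Op, KO, ALOV, BH, AJKPV]. We claim no novelty for those ideas. Section 3 is the main new step: we place two test charges *off* the support of the weight and obtain a self-improving variance bound.

Loop equations and changes of variables come from [Jo, BLS, BMP], and Stein's method from [LLW, AHMP]. Reading the loop equation as a differential inequality in $y$ is an idea of [DLP].

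From now on $E=0$. Constants never depend on $N$, $\beta$ or $\eta$. For functions of two variables, $L^2(p)$ means $L^2(p\otimes p)$. We write $\mathcal D\psi(s,t)=\frac{\psi(s)-\psi(t)}{s-t}$, so that $\|\mathcal D\psi\|_{L^2}^2=\int|\xi||\hat\psi|^2$. Fix a smooth even cutoff $\theta$, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$.

## 2. Negative dependence

In this section $w$ is any weight, $N\ge2$ and $0<\beta\le2$. Given $\lambda_N=z$, the other particles form the ensemble with weight $|\cdot-z|^\beta w$.

**Lemma 6.** For real $f\in L^2(p)$, $\ \mathbb Ef(\lambda_1)f(\lambda_2)\le p(f)^2$. Consequently
$$\operatorname{Var}X(f)\le Np(f^2).\tag{1}$$

*Proof.* By density we may take $f$ bounded. Let $N=2$. By Schoenberg's theorem, $\iint|s-t|^\beta d\nu\, d\nu\le0$ for signed $\nu$ of mass zero. Hence $\mathbb E(f(\lambda_1)-c)(f(\lambda_2)-c)\le0$ for $c=w(f)/w(1)$. The minimum of this expression over $c$ is $\mathbb Ef(\lambda_1)f(\lambda_2)-p(f)^2$.

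For $N\ge3$, let $Kf(s)=\mathbb E[f(\lambda_1)\mid\lambda_N=s]$. This is a self-adjoint contraction of $L^2(p)$. Conditioning on $\lambda_N$ and using induction gives $\langle f,Kf\rangle\le\|Kf\|^2$. So the spectrum of $K$ avoids $(0,1)$. If $Kf=f$, then $f(\lambda_1)=f(\lambda_2)$ almost surely, so $f$ is constant. Thus $K\le0$ on functions of mean zero. ∎

Let $A(z)$ and $A(z,z')$ be the one- and two-particle marginal densities with respect to $w$ and $w\otimes w$. Their defining integrals are continuous in $z,z'\in\mathbb C$, and $A(z)>0$. Define
$$R(z,z')=1-\frac{A(z,z')}{A(z)A(z')}.$$
The $(N-1)$-particle ensemble with weight $|\cdot-z|^\beta w$ has one-particle law $(1-R(z,\cdot))p$.

**Lemma 7.** $R$ is a positive semidefinite kernel on $\mathbb C$, and
$$|R|\le1,\qquad\int R(z,t)^2\,p(dt)\le\frac1{N-1}.\tag{2}$$

*Proof.* Lemma 6 says that $\langle f,Rf\rangle_{L^2(p)}\ge0$. Apply it to the weight $w+s\sum_k\delta_{z_k}$, with $f$ supported on the finite set $\{z_k\}$, and let $s\downarrow0$. This proves positivity. Since $R(z,z)=1$, we get $|R|\le1$.

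Next,
$$0\le\operatorname{Var}X(f)\le Np(f^2)-N(N-1)\langle f,Rf\rangle.$$
Take $f=R(z,\cdot)$. Cauchy–Schwarz for the kernel gives $p(f^2)^2\le R(z,z)\langle f,Rf\rangle\le p(f^2)/(N-1)$. ∎

In particular, the law of $(\lambda_1,\lambda_2)$ is at most $2\,p\otimes p$.

For symmetric $h(s,t)$, put $h_1(s)=\int h(s,t)\,p(dt)$. Let $\mathsf U(h)$ be $\sum_{i\ne j}h(\lambda_i,\lambda_j)-2NX(h_1)$ minus its mean.

**Lemma 8.** $\|\mathsf U(h)\|_2\le CN\|h\|_{L^2(p)}$.

*Proof.* For a symmetric square-integrable $F$, let $F_k=\mathbb E[F\mid\lambda_1,\dots,\lambda_k]$ and $d_k=\mathbb E(F_k-F_{k-1})^2$. Given $\lambda_1,\dots,\lambda_{k-1}$, write $F_k-F_{k-1}=g(\lambda_k)$ and put $Y=g(\lambda_k)+g(\lambda_{k+1})$. Lemma 6, applied conditionally, gives $\mathbb EY^2\le2d_k$. By symmetry,
$$2d_k=\mathbb E[(F_{k+1}-F_{k-1})Y]\le\sqrt{(d_k+d_{k+1})\,2d_k}.$$
So $d_k\le d_{k+1}$, and $\operatorname{Var}F\le Nd_N$.

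Let $h_2(s,t)=h(s,t)-h_1(s)-h_1(t)+p(h_1)$ and $F=\sum_{i\ne j}h_2(\lambda_i,\lambda_j)$. Then
$$d_N\le4\,\mathbb E\Big(\sum_{j<N}h_2(\lambda_N,\lambda_j)\Big)^2.$$
Given $\lambda_N=s$, this sum has variance at most $2Np(h_2(s,\cdot)^2)$, by (1) and (2). Its conditional mean is $-(N-1)p(h_2(s,\cdot)R(s,\cdot))$, whose square is at most $Np(h_2(s,\cdot)^2)$ by (2). Hence $\operatorname{Var}F\le12N^2\|h\|_{L^2(p)}^2$. Finally $\mathsf U(h)=F-\mathbb EF-2\bar X(h_1)$, and (1) bounds the last term. ∎

## 3. Proof of Theorem 4

**The second bound.** For bounded real $f$, let $h=e^f-1$ and $\Pi(t)=\mathbb E\prod_i(1+th(\lambda_i))$ for $0\le t\le1$. Lemma 6, for the weight $(1+th)w$ and the function $h/(1+th)$, gives $\Pi\Pi''\le\Pi'^2$. So $\log\Pi$ is concave, and
$$\log\mathbb Ee^{X(f)}\le Np(e^f-1).$$
This yields Bernstein's inequality $\|\bar X(f)\|_q\le C(\sqrt{qNp(f^2)}+q\|f\|_\infty)$. Apply it to $\operatorname{Re}r_z$ and $\operatorname{Im}r_z$, using $p(|r_z|^2)=\operatorname{Im}m/y$.

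**The first bound.** Fix $\beta$ and the particle number $n$. For bounded real $f$ on the unit circle, define
$$[f]=\sup_w\big(\operatorname{Var}_wX(f)\big)^{1/2},$$
where $w$ runs over all weights on the circle. This is a finite seminorm.

For a given $w$, let $\Lambda(f)=\log\mathbb Ee^{\bar X(f)}$. The Hessian of $\Lambda$ at $f$ is the covariance form for the weight $e^fw$. Therefore
$$\Lambda(f)\le\tfrac12[f]^2,\qquad|\Lambda(f+g)-\Lambda(f)|\le[f][g]+\tfrac12[g]^2.\tag{3}$$
Put $\sigma=\beta[\operatorname{Re}\lambda]$. We shall prove $\sigma^2\le C\beta$.

*Step 1: Möbius invariance.* A Möbius map satisfies $|M(s)-M(t)|^2=|s-t|^2|M'(s)||M'(t)|$, so it sends ensembles to ensembles. For $|\zeta|<1$,
$$\frac\lambda{1-\zeta\lambda}=\frac1{1-|\zeta|^2}\Big(\frac{\lambda-\bar\zeta}{1-\zeta\lambda}+\bar\zeta\Big).$$
Hence
$$\beta\Big[\operatorname{Re}\frac{c\lambda}{1-\zeta\lambda}\Big]=\frac{|c|\,\sigma}{1-|\zeta|^2},\qquad c\in\mathbb C.\tag{4}$$
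Cauchy's formula on $|\zeta|=\frac12$ gives $\beta[\operatorname{Re}\lambda^k]\le2^k\sigma$. For real $|t|\le\frac14$, expanding the logarithm gives
$$h_t(\lambda):=\beta\log|t-\lambda|=\beta\log|1-t\lambda|=-\beta t\operatorname{Re}\lambda+k_t(\lambda),\qquad[k_t]\le4t^2\sigma.\tag{5}$$

*Step 2: two test charges.* Let $R$ be the kernel of the $(n+2)$-particle ensemble with weight $w$. For real $t,u$ inside the disc,
$$\log(1-R(t,u))=\beta\log|t-u|+\Lambda(h_t+h_u)+c(t)+c(u),$$
with $c$ continuous. For $0<s<1$, the kernel $-\log(1-sR)=\sum_k s^kR^k/k$ is positive semidefinite, by Lemma 7 and Schur's product theorem.

Let $\nu(dt)=r^{-1}\operatorname{sgn}(t)\mathbf 1_{|t|\le r}\,dt$, where $0<r\le\frac14$. Integrate against $\nu\otimes\nu$ and let $s\uparrow1$, using the integrable majorant $|\log(1-R)|$. Since $\nu$ has mass zero,
$$\iint\Lambda(h_t+h_u)\,d\nu\, d\nu\le-\beta\iint\log|t-u|\,d\nu\, d\nu=C\beta.\tag{6}$$
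By scaling, $C$ does not depend on $r$.

*Step 3: a lower bound.* Let $Y=\beta\bar X(\operatorname{Re}\lambda)$ and $\Psi(s)=\log(\mathbb Ee^{sY}\,\mathbb Ee^{-sY})$. By (3) and (5), the left side of (6) equals
$$r^{-2}\int_0^r\!\!\int_0^r\big(\Psi(t+u)-\Psi(t-u)\big)\,dt\,du+O(r^3\sigma^2).$$
The function $\Psi$ is even and convex, with $\Psi(0)=0$. So the integrand is at least $\Psi(2\min(t,u))$, and the main term is at least $\Psi(r)/4$. If $Y'$ is an independent copy of $Y$, then
$$e^{\Psi(r)}=\mathbb E\cosh(r(Y-Y'))\ge1+r^2\operatorname{Var}Y.$$
Taking the supremum over $w$, we obtain
$$\log(1+r^2\sigma^2)\le C(\beta+r^3\sigma^2),\qquad0<r\le\tfrac14.\tag{7}$$

*Step 4: conclusion.* If $\sigma\ge8$, take $r=\sigma^{-2/3}$ in (7). This gives $\log(1+\sigma^{2/3})\le3C$, so $\sigma$ is bounded by an absolute constant. Now take for $r$ an absolute constant with $r\sigma\le1$ and $Cr\le\frac14$. Then (7) gives $r^2\sigma^2/2\le C\beta+r^2\sigma^2/4$. Hence $\sigma^2\le C'\beta$.

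By (3), $\|\bar X(\lambda)\|_q\le C\sqrt{q/\beta}$ for every ensemble on the circle. Finally,
$$r_z(\lambda)=\frac1{2iy}\Big(\frac{\lambda-\bar z}{\lambda-z}-1\Big),$$
and $\lambda\mapsto\frac{\lambda-\bar z}{\lambda-z}$ sends an ensemble on $\mathbb R$ to one on the circle. ∎

## 4. The loop equation and the mean density

Assume (H) from now on, and take $N$ large. We use the law of large numbers: as $\alpha\to\infty$, $p\to\mu_{\rm eq}$ weakly [GZ].

Fix $\chi\in C_c^\infty$, equal to $1$ near $0$ and supported in an open interval where $V$ is $C^3$. For $\varphi\in C_c^1$ supported in that interval, define
$$\mathsf L(\varphi)=\tfrac\alpha2X(V'\varphi)-X(\varphi')-\tfrac\beta2\sum_{i\ne j}\mathcal D\varphi(\lambda_i,\lambda_j),$$
$$H(\varphi)=X(\varphi'^2)+\tfrac\beta2\sum_{i\ne j}\mathcal D\varphi(\lambda_i,\lambda_j)^2 .$$
If $\varphi$ is real and $\|\varphi'\|_\infty<1$, the change of variables $\Phi=\mathrm{id}+\varphi$ in each coordinate gives
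$$\mathbb E[e^{\ell_\varphi}\,F\circ\Phi]=\mathbb EF,\tag{8}$$
where
$$\ell_\varphi=X(\log(1+\varphi'))+\tfrac\beta2\sum_{i\ne j}\log(1+\mathcal D\varphi(\lambda_i,\lambda_j))-\tfrac\alpha2X(V\circ\Phi-V).$$
Replace $\varphi$ by $t\varphi$ and differentiate at $t=0$, once for $F\in C_b^1$ and twice for $F=1$:
$$\mathbb E[\mathsf L(\varphi)F]=\mathbb E\sum_i\varphi(\lambda_i)\partial_iF,\qquad \mathbb E\,\mathsf L(\varphi)^2=\mathbb E\big[H(\varphi)+\tfrac\alpha2X(V''\varphi^2)\big].\tag{9}$$
In particular $\mathbb E\mathsf L(\varphi)=0$, also for complex $\varphi$.

### The localised loop equation

Let $\phi=\chi V'\in C_c^2$, and define
$$\tilde\phi(z)=\theta(y)\big(\phi(x)+iy\phi'(x)\big),\qquad\tilde\chi(z)=\theta(y)\big(\chi(x)+iy\chi'(x)-\tfrac{y^2}2\chi''(x)\big).$$
Then $|\bar\partial\tilde\phi|\le C|y|$ and $|\bar\partial\tilde\chi|\le Cy^2$. For $h\in\{\phi,\chi\}$, the Cauchy–Pompeiu formula gives
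$$h\,r_z=\tilde h(z)r_z+\frac1\pi\int_{\mathbb C}\frac{\bar\partial\tilde h(\zeta)}{\zeta-z}\,r_\zeta\,d^2\zeta .$$
Put $G(z)=X(r_z)$ and $B=(1-\frac\beta2)G'+\frac\beta2G^2$. The last two terms of $\mathsf L$, evaluated at $r_\zeta$, sum to $B(\zeta)$. Therefore
$$\mathsf L(\chi r_z)=\tfrac\alpha2\tilde\phi G+\tilde\chi B+J,\qquad J(z)=\frac1\pi\int_{\mathbb C}\frac{(\frac\alpha2G\,\bar\partial\tilde\phi+B\,\bar\partial\tilde\chi)(\zeta)}{\zeta-z}\,d^2\zeta.\tag{10}$$

Let $u=m+\tilde\phi/2$ and $v=u-i\pi\varrho$. Subtracting the mean in (10) gives, for small $|x|$ and all $y>0$,
$$\mathsf L(\chi r_z)=\alpha uS+(1-\tfrac\beta2)S'+\tfrac\beta2(S^2-\mathbb ES^2)+\alpha\mathcal E(z),\qquad\|\mathcal E(z)\|_q\le C_q\beta^{-1/2}.\tag{11}$$
Indeed, $\alpha\mathcal E=J-\mathbb EJ+(\tilde\chi-1)(B-\mathbb EB)$, and $\tilde\chi(z)=1$ for $y\le\frac12$. The bound follows from
$$\|S\|_q\le C_q\beta^{-1/2}|y|^{-1},\qquad\|B-\mathbb EB\|_q\le C_q\alpha\beta^{-1/2}y^{-2}\quad(|y|\le1),$$
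which are consequences of Theorem 4 and Cauchy's estimate. For $y\ge1$ the same argument gives $\|B-\mathbb EB\|_q\le C_q\alpha\beta^{-1/2}$.

Taking the mean in (10) gives, for $z$ near $0$,
$$u^2+\gamma m'+N^{-2}\mathbb ES^2+b_N=0,\qquad\gamma=\frac{2-\beta}\alpha\ge0,\qquad b_N=\frac{2\,\mathbb EJ}{\alpha N}-\frac{\tilde\phi^2}4.\tag{12}$$

We claim that $|b_N(z)-b_N(0)|\le C|z|$. The part of $b_N$ coming from $\bar\partial\tilde\chi$ is holomorphic and uniformly bounded near $0$. The part coming from $\bar\partial\tilde\phi$ is the $p(dt)$-average of
$$\frac{\phi(t)-\tilde\phi(z)}{t-z}=\phi'(x)+\frac{\phi(t)-\phi(x)-(t-x)\phi'(x)}{t-z}=\mathcal D\phi(t,0)+O(|z|).$$
This proves the claim.

With $h(t)=(\chi(t)-1)/t$, we have the real expression
$$b_N(0)=p(\mathcal D\phi(\cdot,0))-\tfrac14\phi(0)^2-\gamma\,p(h')-N^{-2}\,\mathbb E\sum_{i,j}\mathcal Dh(\lambda_i,\lambda_j).\tag{13}$$
By the law of large numbers, Theorem 4 and dominated convergence, $b_N$ converges pointwise to a function $b$. By (12), $b=-(m_{\rm eq}+\tilde\phi/2)^2$ for $y>0$, where $m_{\rm eq}(z)=\mu_{\rm eq}(r_z)$. As $z=iy\to0$, the imaginary part of $m_{\rm eq}+\tilde\phi/2$ tends to $\pi\varrho>0$, while its square tends to the real number $-b(0)$. Hence $b(0)=\pi^2\varrho^2$, and
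$$\kappa=\kappa_N:=|b_N(0)-\pi^2\varrho^2|+1/\alpha\to0 .$$

Under the assumptions of [DLP], their Proposition 2.1 shows that expected smooth one- and two-variable averages of the empirical measure equal their limits up to $O(1/\alpha)$. In that case (13) gives $\kappa=O(1/\alpha)$.

**Proposition 9.** There is $\delta>0$ such that, for $|x|\le\delta$ and all $y>0$,
$$p(x)+\operatorname{Im}m(z)\le C,\qquad|p(x)-\varrho|\le C(|x|+\kappa+\beta^{1/3}),\tag{14}$$
$$|v(z)|\le C\big(|z|+\kappa+\log(1+\epsilon(y)^2)\big).\tag{15}$$

*Proof. Step 1: heights $y\ge y_0:=K/N$, with $K$ a large constant.* Take $\delta$ small, $|x|\le3\delta$ and $y\le2\delta$. By (1) and Theorem 4, $N^{-2}\mathbb E|S|^2\le C(1+|v|)\epsilon(y)^2$. Since $\partial_yv=im'+O(1)$, equation (12) becomes
$$\gamma\,\partial_yv=-i(u+i\pi\varrho)v+O\big(|z|+\kappa+(1+|v|)\epsilon(y)^2\big).$$
The coefficient of $v$ has real part $\operatorname{Im}u+\pi\varrho\ge\pi\varrho-Cy\ge3\varrho$. For $y\ge y_0$ we have $\epsilon(y)^2\le1/K$. Thus, almost everywhere,
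$$\gamma\,\partial_y|v|\ge2\varrho|v|-C(|z|+\kappa+\epsilon(y)^2).$$
If $\gamma=0$, this is already (15). Otherwise, for $y_0\le y\le\delta$,
$$|v(z)|\le Ce^{-2\varrho\delta/\gamma}+\frac C\gamma\int_y^{2\delta}e^{-2\varrho(t-y)/\gamma}\big(|x|+t+\kappa+\epsilon(t)^2\big)\,dt.$$
This gives (15), because $\gamma\le2\kappa$ and $\epsilon$ is decreasing. For $y\ge\delta$, (15) is trivial. In particular $|m|\le C$ for $|x|\le3\delta$ and $y\ge y_0$.

*Step 2: the density is bounded.* We have $p=Ae^{-\alpha V/2}$. For $y>0$, differentiation under the integral gives
$$(\partial_x-i\partial_y)\log A(z)=-\beta(N-1)m^*(z),\qquad m^*(z)=p\big((1-R(z,\cdot))r_z\big).$$
By (2), $0\le\operatorname{Im}m^*\le2\operatorname{Im}m$ and $|m^*-m|^2\le\operatorname{Im}m/((N-1)y)$. So on $[-3\delta,3\delta]$ the function $k(x)=\log A(x+iy_0)-\alpha V(x)/2$ satisfies
$$|k'|\le C\alpha,\qquad0\le k(x)-\log p(x)\le2\alpha\int_0^{y_0}\operatorname{Im}m(x+iy)\,dy.\tag{16}$$

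Let $I\subset[-3\delta,3\delta]$ be an interval of length $y_0$ containing $x$. For $0\le y\le y_0$, the semigroup property of the Poisson kernel bounds the average of $\operatorname{Im}m(\cdot+iy)$ over $I$ by $2\pi\operatorname{Im}m(x+i(y+y_0))\le C$. At $y=0$ this bounds the average of $\pi p$. By (16) and Jensen's inequality,
$$\log p(x)\le k(x)\le\operatorname{avg}_I\log p+C\alpha y_0\le C.$$
It follows that $\operatorname{Im}m\le C$ for $|x|\le2\delta$ and all $y>0$. Integrating $|m'|\le\operatorname{Im}m/y$ downward from $y_0$ gives $|v|\le C+C\log(y_0/y)$. This proves (15) for $y<y_0$.

*Step 3: the value of the density.* By (16), $|p(x)-p(x')|\le C(\beta+\sqrt{\alpha|x-x'|})$ on $[-2\delta,2\delta]$. Hence, for $|x|\le\delta$,
$$|p(x)-\pi^{-1}\operatorname{Im}m(z)|\le C(\beta+\sqrt{\alpha y}+y).$$
Take $y=\beta^{-1/3}y_0$ and use (15). ∎

Theorem 4 and (14) give, for $|x|\le\delta$,
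$$\|S(z)\|_q\le C\big(\sqrt q\,N\epsilon(y)+q/y\big).\tag{17}$$
For fluctuations about the mean, this also improves [DLP, Theorem 1.4] just above the scale $1/\alpha$.

## 5. Inverting the loop equation

By (15) we can fix $\delta'\le\delta/2$ and $K'$ such that
$$|u|\ge2\varrho\quad\text{for }|x|\le\delta',\ \ K'/\alpha\le y\le\delta'.\tag{18}$$
In this section $g$ is a bounded complex function on the upper half-plane, supported in $|x|\le\delta'$ and exponentially decaying in $y$. Put
$$Tg(\lambda)=\operatorname{Re}\int g(z)r_z(\lambda)\,d^2z,$$
$$\|g\|_{\rm mix}=\int_0^\infty\|g(\cdot+iy)\|_{L^2}\,dy,\qquad\|g\|_*=\|g\|_{L^2}+\|g\|_{\rm mix}.$$
Note that $\|g\|_{L^1}\le C\|g\|_{\rm mix}$. With $\hat g$ the Fourier transform in $x$,
$$\widehat{Tg}(\xi)=\pi i\int_0^\infty e^{-|\xi|y}\hat g(\xi,y)\,dy,\qquad\xi<0.\tag{19}$$
Hence $\|Tg\|_{L^2}\le C\|g\|_{\rm mix}$, and $\|\mathcal DTg\|_{L^2}\le C\|g\|_{L^2}$ by Cauchy–Schwarz. If $g$ vanishes for $y<y_1$, then also $\|(Tg)'\|_{L^2}\le Cy_1^{-1/2}\|g\|_{L^2}$.

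On $[-\delta,\delta]$ we have $p\le C$. For $|t|>\delta$, $r_z(t)$ is bounded on the support of $g$, and $\mathcal DTg(\cdot,t)=-T[z\mapsto g(z)r_z(t)]$. Therefore $\psi=Tg$ satisfies
$$\|\psi\|_{L^2(p)}\le C\|g\|_{\rm mix},\quad\|\mathcal D\psi\|_{L^2(p)}\le C\|g\|_*,\quad\|\psi'\|_{L^2(p)}\le C(\|\psi'\|_{L^2}+\|g\|_{L^1}).\tag{20}$$

Suppose moreover that $g/y$ is bounded. Then $\psi\in C^1$, and we may integrate (11) against $g$. Since $\mathcal Dr_z=-r_z\otimes r_z$,
$$\operatorname{Re}\int gS'=-\bar X(\psi'),\qquad\mathsf U(\mathcal D\psi)=\operatorname{Re}\int g\,(S'-S^2+\mathbb ES^2).\tag{21}$$
We obtain
$$\mathsf L(\chi\psi)=\alpha\bar X(T(ug))-\bar X(\psi')-\tfrac\beta2\mathsf U(\mathcal D\psi)+\alpha\operatorname{Re}\int g\,\mathcal E.\tag{22}$$
Also, (9) and (2) give, for any real $\psi\in C^1$,
$$\|\mathsf L(\chi\psi)\|_2\le C\sqrt N\|\psi'\|_{L^2(p)}+C\sqrt{N\alpha}\,\big(\|\psi\|_{L^2(p)}+\|\mathcal D\psi\|_{L^2(p)}\big).\tag{23}$$

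**Lemma 10.** $\|\bar X(Tg)\|_2\le C\beta^{-1/2}\|g\|_*$.

*Proof.* Split $g=g_1+g_2+g_3$ according to $y<K'/\alpha$, $K'/\alpha\le y\le\delta'$ and $y>\delta'$.

By (1) and (20), $g_1$ contributes at most $C\sqrt N\|g_1\|_{\rm mix}\le C\sqrt{N/\alpha}\,\|g\|_{L^2}$. By Theorem 4, $g_3$ contributes at most $C\beta^{-1/2}\|g\|_{L^1}$.

For $g_2$, apply (22) to $k=g_2/(\alpha u)$. The first term on the right is then $\bar X(Tg_2)$. Here $\|(Tk)'\|_{L^2}\le C\sqrt\alpha\|k\|_{L^2}$. By (1), Lemma 8, (11), (20) and (23), every other term has norm at most $C\sqrt{N\alpha}\,\|k\|_*$. Finally $\|k\|_*\le C\|g\|_*/\alpha$ by (18). ∎

### The transport field

Let $2\eta\le\delta'$. Let $F$ be a $C^1$ extension of a real function $f$ to the closed upper half-plane, supported in $[-2\eta,2\eta]\times[0,\eta]$. Cauchy–Pompeiu gives $f=Tg_0$ with $g_0=\frac2\pi\bar\partial F$. Define
$$g(x+iy)=-i\int_0^ye^{-a(y-t)}g_0(x+it)\,dt,\qquad\psi=Tg.\tag{24}$$
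By (19),
$$\hat\psi(\xi)=\frac{i\operatorname{sgn}\xi}{|\xi|+a}\,\hat f(\xi),\qquad aT(ig)-\psi'=f.\tag{25}$$
Plancherel's formula then gives
$$Q_N(f)=N\varrho\int\psi f'=N\varrho\|\psi'\|_{L^2}^2+\tfrac12N\alpha\varrho^2\|\mathcal D\psi\|_{L^2}^2=:\|\psi\|_\#^2.\tag{26}$$
The multiplier $a/(|\xi|+a)=\int_0^\infty ae^{-ay}e^{-|\xi|y}dy$ is the Fourier transform of a probability density. Hence
$$\|\psi'\|_\infty\le2\|f\|_\infty.\tag{27}$$
Since $\alpha u=ia+\alpha v$, equations (22) and (25) give the basic decomposition
$$\bar X(f)=\mathsf L(\chi\psi)+Z,\qquad Z=-\alpha\bar X(T(vg))+\tfrac\beta2\mathsf U(\mathcal D\psi)-\alpha\operatorname{Re}\int g\,\mathcal E.\tag{28}$$

**Proposition 11.** Let $f\in C_c^\infty(-\eta,\eta)$ and $Q=Q_N(f)$. For a suitable extension $F$, and with $C$ independent of $f$,
$$\sqrt{N\alpha}\,\|g\|_*\le C\sqrt Q,\qquad\sqrt{N\alpha}\,\|g\|_{L^1}\le C(\eta+\kappa)\sqrt Q,\qquad\|Z\|_2\le C(\sqrt\beta+\eta+\kappa)\sqrt Q .$$

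*Proof.* Let $j$ be a smooth probability density supported in $[-1,1]$, and let $j_y=y^{-1}j(\cdot/y)$. Take $F(z)=\theta(y/\eta)(j_y*f)(x)$. Then
$$|\hat g_0(\xi,y)|\le C|\hat f(\xi)|\Big(\frac{|\xi|}{(1+y|\xi|)^2}+\frac{\mathbf 1_{y\le\eta}}\eta\Big).$$
Apply Young's inequality in $y$ to (24), once with each factor in $L^1$. This gives
$$\int|\hat g(\xi,y)|^2dy\le\frac Ca\,|\hat f(\xi)|^2\min\Big(1,\frac{|\xi|+1/\eta}a\Big).$$
The support condition gives $\sup|\hat f|^2\le\frac\eta\pi\int|\hat f|^2$. So $\int_{|\xi|\le1/\eta}|\hat f|^2\le2\int_{|\xi|>1/\eta}|\hat f|^2$, and therefore $N\alpha\|g\|_{L^2}^2\le CQ$.

For $y\ge\eta$ we have $g(x+iy)=e^{-a(y-\eta)}g(x+i\eta)$. Thus $\int|g|^2e^{a(y-\eta)_+}\le2\|g\|_{L^2}^2$. Cauchy–Schwarz gives
$$\|g\|_*\le C\|g\|_{L^2},\qquad\|g\|_{L^1}+\|zg\|_*\le C(\eta+1/\alpha)\|g\|_{L^2}.$$
This proves the first two claims.

We now bound the terms of $Z$ in $\|\cdot\|_2$. By (15), $v=v_1+v_2$ with $|v_1|\le C(|z|+\kappa)$ and $|v_2|\le C\log(1+\frac1{Ny})$.

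- By Lemma 10, $v_1$ contributes at most $C\sqrt{N\alpha}\,\|v_1g\|_*\le C(\eta+\kappa)\sqrt Q$.
- Since $\int_0^\infty\log^2(1+\frac1{Ny})\,dy=C/N$, (1) and (20) bound the contribution of $v_2$ by $C\alpha\sqrt N\|v_2g\|_{\rm mix}\le C\alpha\|g\|_{L^2}\le C\sqrt{\beta Q}$.
- By Lemma 8 and (20), the $\mathsf U$ term is at most $C\alpha\|g\|_*\le C\sqrt{\beta Q}$.
- By (11), the $\mathcal E$ term is at most $C\sqrt{N\alpha}\,\|g\|_{L^1}$. ∎

## 6. Proof of Theorem 1

By (1) and (14), for fixed $N$ both $\bar X(f)$ and $Q_N(f)$ are continuous in $f\in L^2[-\delta,\delta]$. Mollification does not increase $\|f\|_\infty$. So we may assume that all test functions are smooth.

Part (a), with $\eta_0=\delta'/4$, follows from (28), (23), (20), (26) and Proposition 11.

For (b), normalise so that $Q_N(f_N)=1$. Then $\|Z\|_2\to0$.

*Step 1: localisation.* Let $\varphi=\theta(\cdot/r)\psi$. By Proposition 11, $\|g\|_{L^1}=o((N\alpha)^{-1/2})$, and $g$ is supported in $|x|\le2\eta_N$. So, for each fixed small $r$, $\psi-\varphi$ is $o((N\alpha)^{-1/2})$ in both $H^1(\mathbb R)$ and $C_b^1(\mathbb R)$. The same holds for some sequence $r=r_N\to0$. By (23), (26) and (27),
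$$\|\bar X(f_N)-\mathsf L(\varphi)\|_2\to0,\qquad\|\varphi\|_\#\to1,\qquad\|\varphi'\|_\infty\le2\|f_N\|_\infty+o(1).$$
Since $\varphi$ is supported in $[-r,r]$, we have $\|\varphi\|_{L^2}^2\le2r\|\mathcal D\varphi\|_{L^2}^2\le Cr/(N\alpha)$. In particular $\alpha\,\mathbb EX(\varphi^2)\to0$.

*Step 2: the variance.* By (9), it suffices to show that $\mathbb EH(\varphi)\to1$. Put $h=(\mathcal D\varphi)^2$.

By (14), $p\to\varrho$ uniformly on $[-\sqrt r,\sqrt r]$. The integral of $h$ outside $[-\sqrt r,\sqrt r]^2$, against either $p\otimes p$ or Lebesgue measure, is at most $C\|\varphi\|_{L^2}^2/\sqrt r=o(1/(N\alpha))$. Hence
$$Np(\varphi'^2)+\tfrac\beta2N(N-1)\iint h\,dp\,dp\to1 .$$

It remains to bound the correction from $R$. Let $M$ be the uncentred maximal function of $\varphi'$. Then $h(s,t)\le\min(M(s),M(t))^2$. The maximal theorem, together with the bound $M\le C\|\varphi'\|_{L^2}$ outside $[-\delta,\delta]$, gives $p(M^2)\le C\|\varphi'\|_{L^2}^2\le C/N$. By (2), $\iint hR^2\,dp\,dp\le C/N^2$. Cauchy–Schwarz now gives
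$$\beta N^2\iint h|R|\,dp\,dp\le C\beta N^2\,(N\alpha)^{-1/2}N^{-1}=C\sqrt\beta\to0 .$$
This proves the variance asymptotics.

*Step 3: concentration of $H$.* Suppose now that $\|f_N\|_\infty\to0$, so $\|\varphi'\|_\infty\to0$. We have $\|h\|_\infty\le\|\varphi'\|_\infty^2$, $\|h_1\|_\infty\le p(M^2)\le C/N$ and $p(h_1)\le C/(N\alpha)$. By (1) and Lemma 8,
$$\operatorname{Var}H(\varphi)\le C\big(Np(\varphi'^4)+\beta^2N^2\|h\|_{L^2(p)}^2+\beta^2N^3p(h_1^2)\big)\le C(\|\varphi'\|_\infty^2+\beta)\to0 .$$

*Step 4: normality.* Fix $t\in\mathbb R$. Taylor expansion gives
$$\ell_{t\varphi}=-t\mathsf L(\varphi)-\tfrac{t^2}2H(\varphi)\big(1+O(\|\varphi'\|_\infty)\big)+O(\alpha X(\varphi^2)).$$
So $\ell_{t\varphi}+t\mathsf L(\varphi)\to-t^2/2$ in probability.

We check that $e^{\ell_{t\varphi}}$ is uniformly integrable. Let $\Phi=\mathrm{id}+t\varphi$, and write $\Phi^{-1}=\mathrm{id}+\varphi_*$ with $\varphi_*=-t\varphi\circ\Phi^{-1}$. The maps $\Phi^{\pm1}$ are eventually $2$-Lipschitz, so $\|\varphi_*\|_\#\le C_t$. Also $\ell_{t\varphi}\circ\Phi^{-1}=-\ell_{\varphi_*}$. By (8), the same expansion for $\varphi_*$, and $\mathbb E\mathsf L(\varphi_*)=0$,
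$$\mathbb E[\ell_{t\varphi}e^{\ell_{t\varphi}}]=-\mathbb E\ell_{\varphi_*}\le C\,\mathbb E[H(\varphi_*)+\alpha X(\varphi_*^2)]\le C\|\varphi_*\|_\#^2\le C_t .$$
This gives uniform integrability.

The sequence $\mathsf L(\varphi)$ is tight, and $\mathbb Ee^{\ell_{t\varphi}}=1$. So every subsequential limit $Y$ satisfies $\mathbb Ee^{-tY-t^2/2}=1$ for all $t$. Hence $Y$ is standard normal. ∎

## 7. Proofs of Theorem 2 and Corollary 3

We use the following Stein bound ([AHMP]; see [DLP, Proposition D.1]). If $Y=\bar X(f)=\mathsf L(\varphi)+Z$ and $\sigma>0$, then
$$\mathbf W_q(Y/\sigma,\mathcal N(0,1))\le C_q\big(\sigma^{-1}\|Z\|_q+\sigma^{-2}\|X(\varphi f')-\sigma^2\|_q\big).\tag{29}$$
Here $\mathsf L(\varphi)$ is the generator of those references, applied to the linear statistic of a primitive of $\varphi$.

We apply (29) to the decomposition (28) of $f_\eta$. Put
$$\varepsilon=\epsilon(\eta),\qquad\omega(y)=\max(1,\eta/y),\qquad\sigma^2=Q_N(f_\eta).$$
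By scaling,
$$\sigma^2=\frac{N\eta\varrho}{2\pi}\int\frac{|\xi|\,|\hat f|^2}{|\xi|+a\eta}\,d\xi.\tag{30}$$
So $\sigma\asymp N\eta\varepsilon\ge1/\sqrt3$, and hence $1/y\le CN\varepsilon\omega$. Since $\epsilon(y)$ decreases and $y\epsilon(y)$ increases, $\epsilon(y)\le\varepsilon\omega$. Thus (15), (17) and Cauchy's estimate give, for $|x|\le\eta$,
$$|v|\le C(|z|+\kappa+\varepsilon\omega),\qquad\|S\|_{2q}\le CN\varepsilon\omega,\qquad\|S'\|_q\le C(N\varepsilon\omega)^2.\tag{31}$$

*The term $Z$.* Use the extension $F=\theta(y/\eta)(f_\eta+iyf_\eta'-\frac{y^2}2f_\eta'')$. Then $|g_0|\le Cy^2\eta^{-3}$, and (24) gives
$$|g|\le\frac{C\,\omega^{-2}}{1+\alpha\eta}\,e^{-a(y-\eta)_+}\mathbf 1_{|x|\le\eta}.$$
Consequently $\int|g|\omega^2\le C\eta/\alpha$ and $\int|g|\omega^2|z|\le C(\eta+\kappa)\eta/\alpha$. By (21), (31) and (11), the three terms of $Z$ give
$$\|Z\|_q\le C\big(N\eta\varepsilon(\eta+\kappa+\varepsilon)+N\eta\varepsilon^2+\eta\beta^{-1/2}\big)\le C\sigma(\varepsilon+\eta+\kappa).$$
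For the last term we used $\eta\beta^{-1/2}/\sigma\asymp\sqrt{\eta(\eta+1/\alpha)}$.

*The variance term.* By (25),
$$\psi(\eta s)=-\frac\eta\pi\int_0^\infty\frac{\operatorname{Im}(\hat f(\xi)e^{i\xi s})}{\xi+a\eta}\,d\xi .$$
For $|s|\le1$ the numerator is $O(\xi)$. Also $\frac\xi{\xi+a\eta}\le\frac{1+\xi}{1+a\eta}$ and $(1+\xi^2)\hat f\in L^1$. Hence $|\psi^{(j)}|\le C\eta^{1-j}/(1+\alpha\eta)$ on $[-\eta,\eta]$ for $j\le2$.

So $k=\psi f_\eta'$ satisfies $|k^{(j)}|\le C\eta^{-j}/(1+\alpha\eta)$ for $j\le2$. We have $k=Tg_k$, where $g_k=\frac2\pi\bar\partial[\theta(y/\eta)(k+iyk')]$, and
$$\int|g_k|\,\omega\le\frac{C\eta}{1+\alpha\eta}\le\frac{C\sigma^2}N,\qquad\int g_k=-\frac i\pi\int k .$$
Since $m=i\pi\varrho-\phi(0)/2+v+O(|z|)$, and $N\varrho\int k=\sigma^2$ by (26),
$$X(k)-\sigma^2=\operatorname{Re}\int g_k\,\big(S+Nv+O(N|z|)\big).$$
By (31), its $q$-norm is at most $C\sigma^2(\varepsilon+\eta+\kappa)$. Now (29) proves Theorem 2. ∎

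For smooth $f$, Corollary 3 follows from Theorem 2 and (30), after rescaling $\eta$ so that $f$ is supported in $(-1,1)$. For general $f$, Theorem 1(a) gives
$$\operatorname{Var}X(f_\eta)\le C\min\Big(\beta^{-1}\int|\xi||\hat f|^2,\ N\eta\|f\|_{L^2}^2\Big).$$
Approximate $f$ by smooth functions with supports in a fixed interval, in $H^{1/2}$ for case 1 and in $L^2$ for cases 2 and 3. Applying this bound to the difference completes the proof. ∎

## 8. Proof of Theorem 5

*Step 1: a crude density bound.* Let $w=e^{-\alpha V/2}dx$. Let $\mathbb Q$ be the $(N-1)$-particle ensemble with weight $|\cdot-i|^\beta w$. Under $\mathbb Q$, the density of one particle given the others is proportional to $(|P|e^{-NV/2})^\beta$, for a polynomial $P$ of degree less than $N$.

Let $\mathcal M$ be the maximum of $|P|e^{-NV/2}$ on $\operatorname{supp}\mu_{\rm eq}$, attained at $x_0$. The weighted Bernstein–Walsh inequality [ST, Theorem III.2.1] gives
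$$|P|e^{-NV/2}\le\mathcal M e^{-NV_{\rm eff}/2}.$$
Here $V_{\rm eff}=V-2\int\log|\cdot-t|\,d\mu_{\rm eq}(t)-\text{const}\ge0$ is the effective potential.

By Hölder continuity, $NV$ has bounded oscillation on an interval of length $N^{-C}$ around $x_0$. Markov's polynomial inequality then gives $|P|e^{-NV/2}\ge c\mathcal M$ on a subinterval of length $cN^{-C-2}$. Thus the conditional density is at most $N^{C'}/(1+x^2)$.

Apply the Cayley transform sending $i$ to $0$, and keep the same notation for the image measures on the circle. The original ensemble now has some weight $w'$, and $\mathbb Q$ is the $(N-1)$-particle ensemble with this same weight. Its conditional densities are at most $N^{C}$. Writing $U^\nu(x)=\int\log|x-t|\,d\nu(t)$, we have
$$p\propto\mathbb E_{\mathbb Q}\big[e^{\beta X(\log|x-\cdot|)}\big]\,w',\qquad\mu\propto e^{\beta(N-1)U^\mu}\,w'.$$
Both measures have bounded densities on the circle.

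*Step 2: an approximate mean-field equation.* Let $Y_x=\beta\bar X(\log|x-\cdot|)$, centred under $\mathbb Q$, and put $\Theta=\beta\log^2N$. For $|x|=1$, let $x'=(1-N^{-K})x$, with $K$ a large constant. Integrating (4) along a radius and using (3) gives $\log\mathbb E_{\mathbb Q}e^{sY_{x'}}\le C_Ks^2\Theta$.

For $-\frac14\le s\le4$, the function $d=\beta\log(|x-\cdot|/|x'-\cdot|)$ satisfies $\int(|d|+|e^{sd}-1|)\le CN^{-K/2}$ on the circle. Condition successively on the particles and use Step 1. For large $K$ this gives $\log\mathbb E_{\mathbb Q}e^{s(Y_x-Y_{x'})}\le1/N\le\beta$. By Jensen and Cauchy–Schwarz,
$$0\le\log\mathbb E_{\mathbb Q}e^{sY_x}\le C\Theta,\qquad-\tfrac18\le s\le2.\tag{32}$$

Let $\mathbb E^t$ denote expectation under $\mathbb Q$ tilted by $e^{Y_t}$. This is the law of the other particles given $\lambda_N=t$. For $s=\pm\frac1{16}$, (32) gives
$$s\,\mathbb E^tY_x\le\log\mathbb E_{\mathbb Q}e^{sY_x+Y_t}\le C\Theta .$$
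Averaging over $t\sim p$ yields
$$\beta(N-1)U^p(x)=\beta\,\mathbb E_{\mathbb Q}X(\log|x-\cdot|)+O(\Theta).$$
Together with (32) at $s=1$, this gives
$$|\log(p/\mu)-W|\le C_1\Theta,\qquad W=\beta(N-1)(U^p-U^\mu)+\text{const}.\tag{33}$$

*Step 3: the maximum principle.* The function $W$ is continuous on the Riemann sphere, and $\Delta W=2\pi\beta(N-1)(p-\mu)$. By (33), $W$ is subharmonic on the open set $\{W>C_1\Theta\}$. If this set were nonempty, it would contain a global maximum, and $W$ would be constant. Then (33) would give $p>\mu$ everywhere, which is impossible. The same argument applies to $-W$. Hence $|W|\le C_1\Theta$ and $|\log(p/\mu)|\le2C_1\Theta$.

*Step 4: centring.* Return to the line, and suppose $\beta\log^4N\to0$. For $f\in L^2$ with compact support, (14) gives
$$N|(p-\mu)(f_\eta)|\le C\alpha\eta\log^2N.$$
This is $o(\sqrt{N\eta})$ when $\alpha\eta$ is bounded. For $f\in C_c^2$, test $\Delta W$ against $f_\eta(x)\theta(y/\eta)$, whose Laplacian is bounded in $L^1$. This gives $N|(p-\mu)(f_\eta)|\le C\log^2N=o(\beta^{-1/2})$. ∎

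## References

- [AHMP] J. Angst, R. Herry, D. Malicet, G. Poly, *Sharp total variation rates of convergence for fluctuations of linear statistics of β-ensembles*, arXiv:2403.17211.
- [AJKPV] N. Anari, V. Jain, F. Koehler, H. T. Pham, T.-D. Vuong, *Entropic independence: optimal mixing of down-up random walks*, STOC 2022.
- [ALOV] N. Anari, K. Liu, S. Oveis Gharan, C. Vinzant, *Log-concave polynomials II*, Ann. of Math. 199 (2024).
- [BH] P. Brändén, J. Huh, *Lorentzian polynomials*, Ann. of Math. 192 (2020).
- [BL] F. Bekerman, A. Lodhia, *Mesoscopic central limit theorem for general β-ensembles*, arXiv:1605.05206.
- [BLS] F. Bekerman, T. Leblé, S. Serfaty, *CLT for fluctuations of β-ensembles with general potential*, Electron. J. Probab. 23 (2018).
- [BMP] P. Bourgade, K. Mody, M. Pain, *Optimal local law and central limit theorem for β-ensembles*, arXiv:2103.06841.
- [DLP] C. Dworaczek Guera, G. Lambert, L. Peilen, *Mesoscopic transition for β-ensembles at intermediary temperature*, arXiv:2609.25301.
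- [Go] S. M. Gorbunov, *Gessel-type expansion for the circular β-ensemble and central limit theorem for the sine-β process for β ≤ 2*, arXiv:2510.15172.
- [GZ] D. García-Zelada, *A large deviation principle for empirical measures on Polish spaces: application to singular Gibbs measures*, Ann. Inst. H. Poincaré Probab. Statist. 55 (2019).
- [HL] A. Hardy, G. Lambert, *CLT for circular beta-ensembles at high temperature*, arXiv:1909.01142.
- [Jo] K. Johansson, *On fluctuations of eigenvalues of random Hermitian matrices*, Duke Math. J. 91 (1998).
- [KO] T. Kaufman, I. Oppenheim, *High order random walks: beyond spectral gap*, Combinatorica 40 (2020).
- [LLW] G. Lambert, M. Ledoux, C. Webb, *Quantitative normal approximation of linear statistics of β-ensembles*, arXiv:1706.10251.
- [Op] I. Oppenheim, *Local spectral expansion approach to high dimensional expanders, Part I*, Discrete Comput. Geom. 59 (2018).
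- [Pe] L. Peilen, *Local laws and a mesoscopic CLT for β-ensembles*, arXiv:2208.14940.
- [ST] E. B. Saff, V. Totik, *Logarithmic Potentials with External Fields*, Springer, 1997.
- [Zh] A. Zhang, *Almost-optimal bulk regularity conditions in the CLT for GβE* (also listed as *Almost-optimal CLT for GβE via Lorentzian polynomials*), arXiv:2610.24211.
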